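\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assume}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bigo}{\mathcal O}
\allowdisplaybreaks

\title{A short proof of the special-function expansions for evolution equations on the half line with discontinuous data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trogdon and Biondini expanded the solutions of the linear Schr\"odinger and Airy equations on the half line in special functions, near jumps of the data and near an incompatible corner. We derive these expansions by superposing explicit step responses and applying the Cauchy--Schwarz inequality. One argument covers all dispersion relations $\pm k^n$, and it needs neither the unified transform nor a prior theory of well-posedness.
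\end{abstract}

\section{Introduction}

In an initial-boundary value problem (IBVP) on the half line, the initial condition (IC) and the boundary conditions (BCs) may jump, and they may disagree at the corner $(x,t)=(0,0)$. Corner singularities were studied with a view to numerical methods by Boyd and Flyer \cite{BF} and, for dispersive equations, by Flyer and Fornberg \cite{FF}. On the whole line, Biondini and Trogdon \cite{BT} identified the special functions that govern the solution near a jump.

In \cite{TB}, Trogdon and Biondini treated the half line for
\[
iq_t+q_{xx}=0\ \text{ (linear Schr\"odinger)},\quad
q_t+q_{xxx}=0\ \text{ (Airy 1)},\quad
q_t-q_{xxx}=0\ \text{ (Airy 2)}.
\]
Their main result is a family of expansions, developed in Sections 3, 4 and 6 of that paper. Let $n$ be the order of the equation and $N$ the number of BCs. Near a point $(s,\tau)$, the solution is an explicit combination of special functions, plus a polynomial in $x$ of degree less than $N$, plus an error
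\[
\bigo\big(|x-s|^{N-1/2}+|t-\tau|^{(N-1/2)/n}\big).
\]
Their proof (i) takes as input the unified transform formula for smooth compatible data \cite{Fokas} and Holmer's well-posedness theorems \cite{HolmerNLS,HolmerKdV}; (ii) extends the formula to discontinuous data, using steepest-descent asymptotics; (iii) estimates the residual contour integrals, using Hardy spaces and the $L^2$ boundedness of the Cauchy operator on contours; and (iv) evaluates the resulting coefficients one equation at a time. Later work has examined the boundary behavior of the unified transform formula for smooth data (e.g., \cite{CKS}), but we know of no other proof of the expansions.

Here we replace all four steps. The responses to a single jump can be written down and checked directly, by Lagrange interpolation. Taylor's formula expresses general data as a superposition of jumps. The discrete part of the superposition is the expansion, and the continuous part is the residual, which Cauchy--Schwarz controls. The only oscillatory-integral estimate required is one upper bound on the special functions, which follows from van der Corput's lemma. The result, Theorem~\ref{t:main}, holds for every order $n$, is uniform in $(s,\tau)$, asks less of the data than \cite{TB}, and includes existence and uniqueness.

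The ingredients have precedents. Superposition of step responses is Duhamel's principle. Boundary potentials for the Airy equation go back to Cattabriga \cite{Cat} and underlie \cite{CK,HolmerKdV}, and the $L^2$ norms in time of the Airy~1 step response and its derivatives are used for Brownian data in \cite{CKKS}. For the three equations above, the step responses appear in \cite{TB} as outputs of the solution formula. That paper also uses a kernel form of the formula, and it applies Cauchy--Schwarz in the spectral variable. Van der Corput's lemma is a standard tool for dispersive kernels \cite{KPV}, and our passage from regularity in $x$ to regularity in $t$ is a device of Kruzhkov \cite{Kru}.

The paper is organized as follows. Section~\ref{s:prelim} introduces weak solutions and the special functions. Sections~\ref{s:IC} and~\ref{s:BC} treat the IC and the BCs separately, and Section~\ref{s:main} adds the results. In Section~\ref{s:examples} we read off the expansions of \cite{TB}. Two short lemmas are proved in Appendices~\ref{a:SF} and~\ref{a:res}. Appendix~\ref{a:valid}, on which Theorem~\ref{t:main} does not depend, recovers the solution formula and the regularity theorem of \cite{TB}. Throughout, the dispersion relation is a monomial, as it is in all the IBVP expansions of \cite{TB}.

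\section{Preliminaries}\label{s:prelim}

\subsection{IBVPs with discontinuous data}

Let $\omega(k)=\pm k^n$ with $n\ge2$. Put $N=\lceil n/2\rceil$ for the upper sign and $N=\lfloor n/2\rfloor$ for the lower sign. We consider
\begin{equation}\label{e:IBVP}
\begin{gathered}
q_t=Aq:=-i\omega(-i\partial_x)q,\qquad x>0,\quad 0<t\le T,\\
q(\cdot,0)=q_o,\qquad \partial_x^mq(0,\cdot)=g_m,\quad 0\le m<N.
\end{gathered}
\end{equation}
The three equations above correspond to $\omega=k^2$, $-k^3$ and $k^3$.

\begin{assume}\label{as}
There are finitely many points $0<x_1<x_2<\cdots$ and $0<t_1<t_2<\cdots<T$ such that $q_o\in H^N$ on each component of $\R^+\setminus\{x_\nu\}$, and $g_m\in H^1$ on each component of $(0,T)\setminus\{t_\nu\}$.
\end{assume}

Derivatives of the data are taken piecewise, and $[u(c)]=u(c^+)-u(c^-)$. We regard a mismatch at the corner as one more jump, by setting
\[
t_0=0,\qquad [g_m(t_0)]=g_m(0)-q_o^{(m)}(0).
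\]
The symbol $\|\cdot\|$ denotes an $L^2$ norm. Constants $C$ depend only on $n$, $T$ and the indices of the functions involved. For $u\in C^{N-1}[0,\infty)$ we write
\[
|u|_*=\sup_{x\ne s}\frac{|u^{(N-1)}(x)-u^{(N-1)}(s)|}{|x-s|^{1/2}}.
\]

\subsection{Weak solutions}

Suppose that $q\in C([0,T];L^2(\R^+))$ satisfies $q_t=Aq$ in distributions, and let $Q=\int_0^tq(\cdot,\sigma)\,d\sigma$. Then $AQ=q-q(\cdot,0)$. Thus $Q$ and $\partial_x^nQ$ are continuous with values in $L^2$, so $Q\in C([0,T];H^n(\R^+))$, with norm at most $C\sup_t\|q(\cdot,t)\|$.

\begin{definition}\label{d:sol}
Such a $q$ is a \emph{solution} of \eqref{e:IBVP} if $q(\cdot,0)=q_o$ and $\partial_x^mQ(0,t)=\int_0^tg_m\,d\sigma$ for all $t$ and all $m<N$.
\end{definition}

The $L^2$ solutions of \cite{TB} attain their BCs as limits in $L^2(0,T)$, so they are solutions in this sense. It is also enough that $q$ be smooth up to $x=0$ for $t>0$ and satisfy the BCs there: consider $Q(\cdot,t)-Q(\cdot,\epsilon)$ and let $\epsilon\downarrow0$.

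The pairs $(q,g)$ allowed by the definition form a closed subspace of $C([0,T];L^2)\times L^1(0,T)^N$. We may therefore take limits of solutions and integrate continuous families of them. A solution with zero IC may also be extended by zero to $t<0$ and delayed in time.

\begin{lemma}\label{l:energy}
A solution with zero BCs satisfies $\|q(\cdot,t)\|\le\|q_o\|$. In particular, solutions are unique.
\end{lemma}

\begin{proof}
The average $u=(Q(\cdot,t+h)-Q(\cdot,t))/h$ is $C^1$ in $L^2$, is continuous in $H^n$, and solves $u_t=Au$. Its traces $u_a=(-i\partial_x)^au(0,t)$ vanish for $a<N$. Integration by parts gives
\[
\frac{d}{dt}\|u\|^2=\pm\sum_{a+b=n-1}u_a\overline{u_b},
\]
with the sign of $\omega$. A term survives only if $2N\le n-1$, and then the right side is $-|u_N|^2$. So $\|u\|$ does not increase. Let $h\downarrow0$.
\end{proof}

\subsection{Special functions}

Let the contour $\Gamma$ come in along the ray $\arg k=3\pi/(2n)$, follow the unit circle clockwise, and leave along $\arg k=-\pi/(2n)$. On both rays $-ik^n=-|k|^n$. For $m\in\mathbb Z$ and $t>0$, define the entire function of $z$
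\[
J_m(z,t)=\frac1{2\pi}\int_\Gamma e^{ikz-ik^nt}\frac{dk}{(ik)^{m+1}}.
\]
Then
\begin{equation}\label{e:rules}
\partial_zJ_m=J_{m-1},\qquad \partial_tJ_m=i^{-n-1}J_{m-n},\qquad J_m(z,t)=t^{m/n}J_m(zt^{-1/n},1).
\end{equation}
Set
\[
D=\{|k|\ge1,\ 0\le\arg k\le\pi/n\},\qquad S=\{0\le\arg z\le\pi-\pi/n\}\cup\{0\}.
\]
The set $S$ is a convex cone, and $|e^{ikz}|\le1$ for $k\in D$, $z\in S$. If $z\in S$ and $m\ge-1$, we may replace $\Gamma$ by $\partial D$. Indeed, at an angle $\psi\le\pi/(2n)$ outside $D$ the exponential has modulus at most $e^{\psi(|k||z|-t|k|^n)}$, so the connecting arcs contribute $\bigo(|k|^{-m-n})$.

Let $\theta_1,\dots,\theta_n$ be the roots of $\omega(\theta)=1$, ordered by argument in $[0,2\pi)$. Their arguments are the even, or the odd, multiples of $\pi/n$. Hence
\begin{equation}\label{e:cone}
\theta_j\in S\quad(j\le N),\qquad -\theta_l\in S\quad(l>N).
\end{equation}
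Each function $J_m(\theta_jx+\mathrm{const},t)$ solves $q_t=Aq$. The special functions of \cite{TB}, which are integrals over the contours $\theta_j\partial D$, are
\[
I_{\omega,m,j}(x,t)=\theta_j^{-m}J_m(\theta_jx,t),\qquad I_{\omega,m}=\sum_{j\le N}I_{\omega,m,j}.
\]
When all $n$ contours $\theta_j\Gamma$ are added, the rays cancel and the clockwise unit circle remains. The residue at $k=0$ gives
\begin{equation}\label{e:sum}
\sum_{j=1}^n\theta_j^{-m}J_m(\theta_jx,t)=-\frac{x^m}{m!}\quad(0\le m<n),\qquad\text{and so}\quad J_0(0,t)=-\frac1n.
\end{equation}

All our estimates come from the following bound, proved in Appendix~\ref{a:SF}. It is stated in terms of the local wavenumber
\[
K(\xi,t)=t^{-1/n}\big(1+\xi t^{-1/n}\big)^{1/(n-1)},\qquad \xi\ge0.
\]

\begin{lemma}\label{l:J}
For $m\in\mathbb Z$, $z\in S$ and $t>0$, we have $|J_m(z,t)|\le Ct^{-1/2}K(|z|,t)^{-m-n/2}$.
\end{lemma}

In particular,
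\begin{equation}\label{e:size}
|J_m(z,t)|\le Ct^{m/n}\big(1+|z|t^{-1/n}\big)^{-n/(2n-2)},\qquad m\ge0,\quad z\in S.
\end{equation}
For $t\le T$ the right side is dominated by a fixed square-integrable function of $|z|$. For $|z|\ge\delta>0$ it is $\bigo(t^{1/(2n-2)})$. Applying the lemma to both $J_m$ and $\partial_zJ_m=J_{m-1}$, we also get
\begin{equation}\label{e:diff}
|J_m(z,t)-J_m(z',t)|^2\le Ct^{-1}K^{-2m-n}\min(1,hK)^2,\qquad K=K(|z|,t),
\end{equation}
whenever $z,z'\in S$ and $h=|z-z'|\le|z|/2$. The half-integer exponents in the expansions come from the elementary integral
\begin{equation}\label{e:2h}
\int_0^\infty\min(1,hK)^2\,\frac{dK}{K^2}=2h.
\end{equation}

Finally, let $L_j(\theta)=\sum_{m<N}c_{jm}\theta^m$, $j\le N$, be the Lagrange polynomials for the nodes $\theta_1,\dots,\theta_N$. They satisfy
\begin{equation}\label{e:Lag}
\sum_{j\le N}L_j(\theta)\,\theta_j^a=\theta^a,\qquad \sum_{j\le N}c_{jm}\theta_j^a=\delta_{am},\qquad 0\le a,m<N.
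\end{equation}

\section{IBVP with constant boundary data}\label{s:IC}

For $y>0$ and $0\le m<N$, the function
\[
v_m(x;y)=-\frac{(x-y)^m}{m!}\,\chi_{\{x<y\}}
\]
has a unit jump at $y$ in its $m$th derivative, and no jump in the others. We evolve it by adding reflected waves to the whole-line solution:
\begin{equation}\label{e:V}
\begin{aligned}
V_m(x,t;y)&=I_{\omega,m}(x-y,t)+R_m(x,t;y),\\
R_m(x,t;y)&=\sum_{j\le N<l}L_j(\theta_l)\,\theta_l^{-m}J_m(\theta_jx-\theta_ly,t).
\end{aligned}
\end{equation}
By \eqref{e:sum}, the difference $W_m=V_m-v_m$ is
\begin{equation}\label{e:W}
W_m(x,t;y)=R_m(x,t;y)+
\begin{cases}
\phantom{-}\sum_{j\le N}\theta_j^{-m}J_m(\theta_j(x-y),t),&x\ge y,\\[2pt]
-\sum_{l>N}\theta_l^{-m}J_m(\theta_l(x-y),t),&x<y.
\end{cases}
\end{equation}
Every argument of $J_m$ here lies in $S$, by \eqref{e:cone}, and has modulus at least $|x-y|$. Set $W_m=0$ at $t=0$. Then \eqref{e:size} and dominated convergence show that $W_m(\cdot,t;y)\in L^2(\R^+)$ depends continuously on $(t,y)\in[0,T]\times[0,\infty)$. For $a<N$, \eqref{e:Lag} gives
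\[
\partial_x^aW_m(0,t;y)=\sum_{l>N}\Big(\sum_{j\le N}L_j(\theta_l)\theta_j^a-\theta_l^a\Big)\theta_l^{-m}J_{m-a}(-\theta_ly,t)=0.
\]
Thus $V_m$ is the solution with IC $v_m$ and constant BCs $\partial_x^av_m(0;y)$. We now superpose these solutions.

\begin{lemma}\label{l:IC}
For $f\in H^N(\R^+)$, the solution with IC $f$ and constant BCs $f^{(a)}(0)$, $a<N$, is
\begin{equation}\label{e:u}
u(x,t)=f(x)+\int_0^\infty W_{N-1}(x,t;y)f^{(N)}(y)\,dy.
\end{equation}
It is $C^{N-1}$ in $x\ge0$, takes its BCs pointwise, and satisfies $|u(\cdot,t)|_*\le C\|f^{(N)}\|$.
\end{lemma}

\begin{proof}
If $f$ has bounded support, Taylor's formula reads $f=\int_0^\infty v_{N-1}(\cdot\,;y)f^{(N)}(y)\,dy$. So $u=\int_0^\infty V_{N-1}f^{(N)}dy$ is the required solution. In general, cut $f$ off smoothly at infinity, so that the truncations converge in $H^N$. Their solutions converge in $C([0,T];L^2)$ by Lemma~\ref{l:energy}. They converge pointwise to \eqref{e:u} by \eqref{e:size} and Cauchy--Schwarz.

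The $x$-derivatives of $W_{N-1}$ of order less than $N-1$ do not jump at $x=y$, so \eqref{e:size} permits $N-1$ differentiations under the integral. This gives the smoothness and the pointwise BCs.

Put $F(x,y)=\partial_x^{N-1}W_{N-1}(x,t;y)$ and $h=|x-s|$. Since $|f|_*\le\|f^{(N)}\|$, Cauchy--Schwarz reduces the last claim to
\[
\int_0^\infty|F(x,y)-F(s,y)|^2dy\le Ch.
\]
The function $F$ is bounded, so the range $|x-y|\le2h$ contributes at most $Ch$. Outside this range, $x$ and $s$ lie on the same side of $y$, and \eqref{e:diff} applies with $m=0$ to each term of $F$. For $m=0$ its right side is nonincreasing in $K$, so we may take $K=K(|x-y|,t)$ in all terms. On either side of $x$ we have $|dy|=(n-1)tK^{n-2}|dK|$, and the integral is bounded by a multiple of \eqref{e:2h}.
\end{proof}

\section{IBVP with zero initial data}\label{s:BC}

For $0\le m<N$, define
\begin{equation}\label{e:U}
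U_m(x,t)=-n\sum_{j\le N}c_{jm}J_m(\theta_jx,t)\quad(t>0),\qquad U_m(x,t)=0\quad(t\le0).
\end{equation}
By \eqref{e:size}, $U_m$ is continuous in $t$ with values in $L^2(\R^+)$. For $a<N$ and $t>0$, \eqref{e:Lag} and \eqref{e:sum} give
\[
\partial_x^aU_m(0,t)=-n\,\delta_{am}J_0(0,t)=\delta_{am}.
\]
Thus $U_m$ is the response to a unit step in the $m$th BC.

\begin{lemma}\label{l:BC}
For $\gamma\in L^2(0,T)$, the solution with zero IC and BCs $g_a=\delta_{am}\int_0^t\gamma\,d\sigma$ is
\[
u(x,t)=\int_0^tU_m(x,t-\sigma)\gamma(\sigma)\,d\sigma.
\]
It is $C^{N-1}$ in $x\ge0$, takes its BCs pointwise, and satisfies $|u(\cdot,t)|_*\le C\|\gamma\|$.
\end{lemma}

\begin{proof}
The first statement is superposition. The $x$-derivatives of $U_m$ up to order $N-1$ involve only functions $J_\mu$ with $\mu\ge1-N$, so that $2\mu+n\ge1$. Since $K\ge t^{-1/n}\ge T^{-1/n}$,
\[
K^{-2\mu-n}\le CK^{-1}\le Ct^{1/n}.
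\]
By Lemma~\ref{l:J}, these derivatives are at most $Ct^{-1/2+1/(2n)}\in L^2(0,T)$, uniformly in $x\ge0$. We may therefore differentiate $N-1$ times under the integral and set $x=0$.

Let $x/2\le s<x$, $h=x-s$ and $K=K(x,t)$. The function $t^{1/n}K$ decreases in $t$, so $dt/t\le n|dK|/K$. By \eqref{e:diff} and \eqref{e:2h},
\[
\int_0^T\big|\partial_x^{N-1}U_m(x,t)-\partial_x^{N-1}U_m(s,t)\big|^2dt
\le C\int_0^T\frac{\min(1,hK)^2}{K}\,\frac{dt}t\le Ch.
\]
Cauchy--Schwarz gives the H\"older bound for such pairs. If $s<x/2$, add these bounds along $x,x/2,x/4,\dots$ down to $s$. The total is at most $C\|\gamma\|x^{1/2}$, and $x\le2(x-s)$.
\end{proof}

\section{IBVP with general data}\label{s:main}

Removing the jumps from the IC leaves
\[
f=q_o-\sum_{m<N}\sum_{\nu\ge1}[q_o^{(m)}(x_\nu)]\,v_m(\cdot\,;x_\nu)\in H^N(\R^+),\qquad f^{(N)}=q_o^{(N)}.
\]

\begin{theorem}\label{t:main}
Under Assumption~\ref{as}, the IBVP \eqref{e:IBVP} has a unique solution, namely
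\begin{equation}\label{e:main}
q(x,t)=\sum_{m<N}\Big(\sum_{\nu\ge1}[q_o^{(m)}(x_\nu)]\,V_m(x,t;x_\nu)+\sum_{\nu\ge0}[g_m(t_\nu)]\,U_m(x,t-t_\nu)\Big)+r(x,t).
\end{equation}
Here $V_m$ and $U_m$ are the combinations \eqref{e:V} and \eqref{e:U} of special functions, and
\[
r(x,t)=f(x)+\int_0^\infty W_{N-1}(x,t;y)q_o^{(N)}(y)\,dy+\sum_{m<N}\int_0^tU_m(x,t-\sigma)g_m'(\sigma)\,d\sigma.
\]
We have $r(\cdot,0)=f$ and, for all $x,s\ge0$ and $t,\tau\in[0,T]$,
\begin{equation}\label{e:err}
\Big|r(x,t)-\sum_{a<N}\partial_x^ar(s,\tau)\frac{(x-s)^a}{a!}\Big|\le CB\big(|x-s|^{N-1/2}+|t-\tau|^{(N-1/2)/n}\big),
\end{equation}
where $B=\|q_o^{(N)}\|+\sum_{m<N}\|g_m'\|$.
\end{theorem}

\begin{proof}
By Sections~\ref{s:IC} and~\ref{s:BC}, every term of \eqref{e:main} is a solution. Their ICs add up to $q_o$, by the definition of $f$. The terms $V$, the terms $U$ and the residual $r$ contribute to the $m$th BC, respectively,
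\[
q_o^{(m)}(0)-f^{(m)}(0),\qquad
g_m(0)-q_o^{(m)}(0)+\sum_{0<t_\nu<t}[g_m(t_\nu)],\qquad
f^{(m)}(0)+\int_0^tg_m'\,d\sigma.
\]
These add up to $g_m(t^-)$. So \eqref{e:main} solves the IBVP, and it is the only solution by Lemma~\ref{l:energy}. Lemmas~\ref{l:IC} and~\ref{l:BC} give $|r(\cdot,t)|_*\le CB$ for every $t$, and Lemma~\ref{l:time} turns this into \eqref{e:err}.
\end{proof}

\section{Example solutions with jumps and corner singularities}\label{s:examples}

We now write Theorem~\ref{t:main} in the forms found in \cite{TB}. The polynomial coefficients, which first appear there as contour integrals, come out already evaluated at $t=0$ and at $x=0$. In this section $\alpha=e^{2\pi i/3}$, and implied constants may depend on the data and on the point of expansion.

Near a point $(s,\tau)$ with $\tau>0$, all the special functions in \eqref{e:main} are smooth, except for those with $t_\nu=\tau$. Hence $q-\sum_m[g_m(\tau)]U_m(x,t-\tau)$ obeys an estimate of the form \eqref{e:err} there. On the boundary this reads
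\[
q(x,t)=\sum_{m<N}\Big(g_m(\tau^-)\frac{x^m}{m!}+[g_m(\tau)]\,U_m(x,t-\tau)\Big)+\bigo\big(x^{N-1/2}+|t-\tau|^{(N-1/2)/n}\big).
\]
It remains to consider $\tau=0$.

\subsection{Linear Schr\"odinger and Airy 1}

Here $n=2$ and $n=3$, respectively, and $N=1$, $L_1=1$, $U_0=-nI_{\omega,0}$. The reflected waves $R_0$ are
\[
I_{\omega,0}(x+y,t)\qquad\text{and}\qquad I_{\omega,0}(x-\alpha y,t)+I_{\omega,0}(x-\alpha^2y,t).
\]
Their arguments have modulus at least $y$, so by \eqref{e:size} they are absorbed in the error. Thus, near any $(s,0)$,
\[
q(x,t)=f(s)+n\big(q_o(0)-g_0(0)\big)I_{\omega,0}(x,t)+\sum_{\nu\ge1}[q_o(x_\nu)]\,I_{\omega,0}(x-x_\nu,t)+\bigo\big(|x-s|^{1/2}+t^{1/(2n)}\big).
\]
By \eqref{e:W} and \eqref{e:size}, each special function not centered at $s$ may be replaced by its initial value. With the same error, therefore, $q(x,t)$ equals
\[
\begin{cases}
q_o(0)+n\big(q_o(0)-g_0(0)\big)I_{\omega,0}(x,t),&s=0,\\
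q_o(x_\nu^+)+[q_o(x_\nu)]\,I_{\omega,0}(x-x_\nu,t),&s=x_\nu,\\
q_o(s),&\text{otherwise}.
\end{cases}
\]
The first line is the function $q_{\rm loc}$ of \cite[Sections 6.1, 6.2]{TB}.

\subsection{Airy 2}

Here $N=2$ and $(\theta_1,\theta_2,\theta_3)=(1,\alpha,\alpha^2)$, with $L_1=(\theta-\alpha)/(1-\alpha)$ and $L_2=(\theta-1)/(\alpha-1)$. Since $3=(1-\alpha)(1-\alpha^2)$, we find
\begin{gather*}
U_0=(\alpha-1)I_{\omega,0,1}+(\alpha^2-1)I_{\omega,0,2},\qquad
U_1=(\alpha^2-1)I_{\omega,1,1}+(\alpha-1)I_{\omega,1,2},\\
R_0=-\alpha I_{\omega,0,1}(x-\alpha^2y,t)-\alpha^2I_{\omega,0,2}(x-\alpha y,t).
\end{gather*}
If $z\in S-\theta_3\delta$ with $\delta>0$, then $|e^{ikz}|\le e^{-\delta|k|/2}$ on $D$. By scaling, $J_m(z,t)=\bigo(e^{-\delta t^{-1/3}/2})$ for such $z$ and $m\ge0$. Hence $R_m(x,t;x_\nu)$ is negligible for all $x\ge0$, and so is $W_m(x,t;x_\nu)$ for $x\le x_\nu/2$. Near any $(s,0)$ we obtain
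\begin{multline*}
q(x,t)=f(s)+f'(s)(x-s)+\sum_{m=0}^1\big(g_m(0)-q_o^{(m)}(0)\big)U_m(x,t)\\
+\sum_{m=0}^1\sum_{\nu\ge1}[q_o^{(m)}(x_\nu)]\,I_{\omega,m}(x-x_\nu,t)+\bigo\big(|x-s|^{3/2}+t^{1/2}\big).
\end{multline*}
At the corner this becomes the expansion of \cite[Section 6.3]{TB}:
\[
q(x,t)=q_o(0)+q_o'(0)x+\big(g_0(0)-q_o(0)\big)U_0(x,t)+\big(g_1(0)-q_o'(0)\big)U_1(x,t)+\bigo\big(x^{3/2}+t^{1/2}\big).
\]
The coarser expansions in \cite{TB}, with error $\bigo(|x-s|^{1/2}+t^{1/6})$, follow as well. Indeed, the terms with $m=1$ are within $\bigo(t^{1/3})$ of their Lipschitz initial values, and the terms not centered at $s$ are within $\bigo(t^{(2m+1)/4})$ of theirs, by Lemma~\ref{l:J}.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{subsection}{0}
\setcounter{equation}{0}
\setcounter{theorem}{0}
\renewcommand{\thesubsection}{A.\Roman{subsection}}

\subsection{The bound on the special functions}\label{a:SF}

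We use van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein} in the following form. If $\psi$ is smooth and real with $|\psi''|\ge\lambda>0$ on $[\rho_0,\rho_1]$, and $w\ge0$ is smooth and nonincreasing, then
\begin{equation}\label{e:vdC}
\Big|\int_{\rho_0}^{\rho_1}e^{i\psi(\rho)}w(\rho)\,d\rho\Big|\le C\lambda^{-1/2}w(\rho_0),
\end{equation}
with an absolute constant $C$.

\begin{proof}[Proof of Lemma~\ref{l:J}]
By scaling we may take $t=1$, and by continuity $|z|\ge2n$. Put $\kappa=(|z|/(2n))^{1/(n-1)}$ and $\phi(k)=kz-k^n$. We must show that $|J_m(z,1)|\le C\kappa^{-m-n/2}$. First let $m\ge0$, and integrate over $\partial D$, where $|e^{i\phi}|\le e$.

On the part $|k|\le\kappa$ we have $|\phi'|\ge|z|/2$ and $|\phi^{(a+1)}|\le C|z||k|^{-a}$, hence $|(1/\phi')^{(a)}|\le C|z|^{-1}|k|^{-a}$. Each integration by parts against $e^{i\phi}$ therefore gains a factor $C/|zk|$ in the amplitude. After $m+n$ steps the remaining integral is $\bigo(|z|^{-m-n})$, and the endpoint terms are $\bigo(|z|^{-1}\kappa^{-m-1})$. Both are $\bigo(\kappa^{-m-n})$.

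On each of the two rays $\rho=|k|\ge\kappa$, the integrand is a unimodular constant times
\[
e^{i(\beta\rho\mp\rho^n)}\,e^{-\eta\rho}\rho^{-m-1},\qquad\beta\in\R,\quad\eta\ge0.
\]
So \eqref{e:vdC}, with $\lambda=\kappa^{n-2}$, gives the bound $C\kappa^{-m-n/2}$.

For $m<0$, integrate the derivative of $e^{i\phi}(ik)^{-m-n}$ over $\Gamma$ to get
\[
n\,i^{1-n}J_m(z,1)=zJ_{m+n-1}(z,1)-(m+n)J_{m+n}(z,1).
\]
Since $|z|=2n\kappa^{n-1}$, the bound follows by downward induction on $m$.
\end{proof}

\subsection{Residual estimation in time}\label{a:res}

\begin{lemma}\label{l:time}
If $r$ is a solution with $|r(\cdot,t)|_*\le B$ for all $t\in[0,T]$, then \eqref{e:err} holds.
\end{lemma}

\begin{proof}
For $t=\tau$ this is Taylor's theorem. It therefore suffices to prove $|r(x,t)-r(x,\tau)|\le CBh^{N-1/2}$, where $h=|t-\tau|^{1/n}>0$. Fix $\varphi\in C_c^\infty(0,1)$ with $\int y^a\varphi\,dy=\delta_{a0}$ for $0\le a<N$, and put
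\[
\bar r(\sigma)=\int_0^1r(x+hy,\sigma)\varphi(y)\,dy.
\]
Taylor's theorem at $x$ gives $|\bar r(\sigma)-r(x,\sigma)|\le CBh^{N-1/2}$. The differential equation gives
\[
|\bar r'(\sigma)|=h^{-n}\Big|\int_0^1r(x+hy,\sigma)\varphi^{(n)}(y)\,dy\Big|\le CBh^{N-1/2-n},
\]
because $\varphi^{(n)}$ is orthogonal to the Taylor polynomial. Integrate between $\tau$ and $t$.
\end{proof}

\subsection{The solution formula and regularity}\label{a:valid}

The step responses also yield the theorem of \cite[Appendix A.I]{TB} for $\omega=\pm k^n$, with a slightly weaker condition on the boundary data. That theorem is phrased for polynomial $\omega$, assuming well-posedness, and its proof is written out for monomials. We make no claim about lower-order terms.

Let $\hat q_o(k)=\int_0^\infty e^{-iky}q_o(y)\,dy$ and $\tilde g_m(k)=\int_0^te^{ik^n\sigma}g_m(\sigma)\,d\sigma$. With its contours rotated to $\partial D$, the unified transform formula is
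\begin{multline}\label{e:UTM}
q(x,t)=\frac1{2\pi}\int_\R e^{ikx-i\omega(k)t}\hat q_o(k)\,dk\\
+\frac1{2\pi}\sum_{j\le N}\int_{\partial D}e^{i\theta_jkx-ik^nt}\Big(\sum_{l>N}L_j(\theta_l)\theta_l\,\hat q_o(\theta_lk)+\sum_{m<N}c_{jm}\frac{nk^{n-1}}{(ik)^m}\,\tilde g_m(k)\Big)dk.
\end{multline}
The integrals are understood as limits of their truncations to $|k|\le\rho$.

\begin{proposition}
Let $q_o\in L^2(\R^+)$ with $(1+x)^\ell q_o\in L^1(\R^+)$, and let each $g_m$ be piecewise $H^{p+1}$, where $\ell\ge0$ and $p\ge0$ is an integer. Then the solution is continuous for $x,t>0$ and is given there by \eqref{e:UTM}. Suppose that the integer $d\ge0$ satisfies
\[
d\le np,\qquad \frac{2d-n+2}{2(n-1)}\le\ell.
\]
Then, for $x,t>0$, the solution has $d$ derivatives in $x$ and, if $t\ne t_\nu$, $\lfloor d/n\rfloor$ derivatives in $t$. For zero BCs this differentiability holds up to $x=0$.
\end{proposition}

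\begin{proof}
Let $G=-\partial_yV_0$, and extend $g_m$ by zero to $t<0$. We claim that
\begin{equation}\label{e:Green}
q(x,t)=\int_0^\infty G(x,t;y)q_o(y)\,dy+\sum_{m<N}\int_{[0,t)}U_m(x,t-\sigma)\,dg_m(\sigma).
\end{equation}
The sum is the solution with zero IC, by Theorem~\ref{t:main}. For $q_o\in C_c^\infty(\R^+)$ the first term equals $\int V_0\,q_o'\,dy$, which is the solution with zero BCs. By \eqref{e:W}, $G$ is a combination of values $J_{-1}(z,t)$ with $z\in S$ and $|z|\le x+y$. It is therefore bounded for fixed $t$, and \eqref{e:Green} follows from density in $L^1\cap L^2$ and Lemma~\ref{l:energy}.

Let $a+nb\le d$. Lemma~\ref{l:J} gives $\partial_x^a\partial_t^bG=\bigo((1+y)^\ell)$, locally uniformly in $x\ge0$ and $t>0$. So the first term of \eqref{e:Green} has the stated regularity. After $p$ integrations by parts, the sum is a combination of functions $J_\mu(\theta_jx,t-t_\nu)\chi_{\{t>t_\nu\}}$ with $\mu\ge0$, and of integrals
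\[
\int_0^tJ_{m+np}(\theta_jx,t-\sigma)g_m^{(p+1)}(\sigma)\,d\sigma.
\]
By \eqref{e:size}, $J_\mu(\theta_jx,t)\chi_{\{t>0\}}$ is continuous on $\R^+\times\R$ for $\mu\ge0$. Since $d\le np$, \eqref{e:rules} shows that we may apply $\partial_x^a\partial_t^b$ under these integrals. This proves the regularity. The case $d=0$ gives continuity.

It remains to identify \eqref{e:Green} with \eqref{e:UTM}. In the truncated integrals, insert the definition of $\hat q_o$ and
\[
ik^n\tilde g_m(k)=e^{ik^nt}g_m(t^-)-\int_{[0,t)}e^{ik^n\sigma}dg_m(\sigma),
\]
and integrate in $k$ first. For $x>0$, the term with $g_m(t^-)$ tends to zero by Jordan's lemma. The other $k$-integrals converge to the kernels in \eqref{e:Green}; here the real line is deformed to $\sum_{j\le N}\theta_j\Gamma$ by the arc estimate of Section~\ref{s:prelim}. To pass to the limit, bound these integrals trivially for $|k|\le\max(1,\zeta^{-1/n})$ and by \eqref{e:vdC} beyond, where $\zeta$ is their time argument. Those multiplying $q_o$ are bounded uniformly in $y$ and $\rho$. Those multiplying $dg_m$ are at most $C(1+|\log(t-\sigma)|)$, which is integrable against $|dg_m|$ on $[0,t)$. Dominated convergence completes the proof.
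\end{proof}

For zero BCs, the case $d=1$ gives the refinement $q(x,t)=\bigo(x)$ for $t\ge\delta>0$ noted in \cite[Section~3]{TB}.

\begin{thebibliography}{99}\small

\bibitem{BT} G. Biondini and T. Trogdon, ``Gibbs phenomenon for dispersive PDEs on the line'', \textit{SIAM J. Appl. Math.} \textbf{77} (2017), 813--837.

\bibitem{BF} J. P. Boyd and N. Flyer, ``Compatibility conditions for time-dependent partial differential equations and the rate of convergence of Chebyshev and Fourier spectral methods'', \textit{Comput. Methods Appl. Mech. Engrg.} \textbf{175} (1999), 281--309.

\bibitem{Cat} L. Cattabriga, ``Un problema al contorno per una equazione parabolica di ordine dispari'', \textit{Ann. Scuola Norm. Sup. Pisa} (3) \textbf{13} (1959), 163--203.

\bibitem{CKKS} A. Chatziafratis, S. Kamvissis, G. Karali and A. Stavrianidi, ``Boundary singularity and renormalization for linear evolution PDEs with Brownian boundary data'', arXiv:2612.10307 (2026).

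\bibitem{CKS} A. Chatziafratis, S. Kamvissis and I. G. Stratis, ``Boundary behavior of the solution to the linear Korteweg--de Vries equation on the half line'', \textit{Stud. Appl. Math.} \textbf{150} (2023), 339--379.

\bibitem{CK} J. E. Colliander and C. E. Kenig, ``The generalized Korteweg--de Vries equation on the half line'', \textit{Comm. Partial Differential Equations} \textbf{27} (2002), 2187--2266.

\bibitem{FF} N. Flyer and B. Fornberg, ``On the nature of initial-boundary value solutions for dispersive equations'', \textit{SIAM J. Appl. Math.} \textbf{64} (2003), 546--564.

\bibitem{Fokas} A. S. Fokas, \textsl{A Unified Approach to Boundary Value Problems}, SIAM, Philadelphia, 2008.

\bibitem{HolmerNLS} J. Holmer, ``The initial-boundary-value problem for the 1D nonlinear Schr\"odinger equation on the half-line'', \textit{Differential Integral Equations} \textbf{18} (2005), 647--668.

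\bibitem{HolmerKdV} J. Holmer, ``The initial-boundary value problem for the Korteweg--de Vries equation'', \textit{Comm. Partial Differential Equations} \textbf{31} (2006), 1151--1190.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, ``Oscillatory integrals and regularity of dispersive equations'', \textit{Indiana Univ. Math. J.} \textbf{40} (1991), 33--69.

\bibitem{Kru} S. N. Kruzhkov, ``Results concerning the nature of the continuity of solutions of parabolic equations and some of their applications'', \textit{Math. Notes} \textbf{6} (1969), 517--523.

\bibitem{Stein} E. M. Stein, \textsl{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{TB} T. Trogdon and G. Biondini, ``Evolution partial differential equations with discontinuous data'', \textit{Quart. Appl. Math.} \textbf{77} (2019), 689--726. Section numbers refer to the preprint ``Boundary value problems for evolution partial differential equations with discontinuous data'', arXiv:1510.02033.

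\end{thebibliography}

\end{document}
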